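\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill$\square$\par\medskip}

\newcommand{\K}{\mathbb{K}}
\newcommand{\y}{{\bf y}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of Edo's theorem on closed subgroups containing the affine group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4cm}

\begin{abstract}
Edo showed that, in characteristic zero, a closed group of polynomial automorphisms strictly larger than the affine group contains every tame automorphism. We give an elementary and self-contained proof, the same in all dimensions.
\end{abstract}

\section{Introduction}

Fix an infinite field $\K$ and an integer $n\ge2$. Let ${\cal G}$ be the group of polynomial automorphisms $\phi=(f_1,\ldots,f_n)$ of $\mathbb{A}^n_{\K}$, with product $\sigma\tau=\sigma\circ\tau$. The \textit{affine subgroup} ${\cal A}$ consists of the automorphisms of degree one. The \textit{triangular subgroup} ${\cal B}$ consists of the maps $(a_1x_1+p_1,\ldots,a_nx_n+p_n)$ with $a_i\in\K^*$ and $p_i\in\K[x_{i+1},\ldots,x_n]$. The \textit{tame subgroup} is ${\cal T}=\langle{\cal A},{\cal B}\rangle$.

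\medskip
The polynomial maps of degree at most $d$ form a finite-dimensional vector space, which carries the Zariski topology. As in~\cite{S}, we take the inductive limit of these topologies and restrict it to ${\cal G}$. Our subject is the following theorem.

\begin{theorem}[$n\ge2$, ${\rm char}(\K)=0$]\label{thm:main}
Every closed subgroup ${\cal H}$ of ${\cal G}$ with ${\cal A}\subsetneq{\cal H}$ contains ${\cal T}$.
\end{theorem}

This is due to Edo (see Theorem~1.2 in~\cite{E}), who assumes $\K$ algebraically closed; we shall not need that assumption. He first produces one non-affine triangular element $\beta\in{\cal H}$ by a torus degeneration, and then appeals to two outside results. For $n=2$ he uses Furter's theorem that $\langle{\cal A},\beta\rangle$ is dense in ${\cal G}$ (see Theorem~D in~\cite{F}). For $n\ge3$ he uses Bodnarchuk's theorem that $\langle{\cal A},\beta\rangle={\cal T}$ (see~\cite{B}, and~\cite{EL} for a proof in English), which extends a theorem of Derksen (see Theorem~5.2.1 in~\cite{vdE}).

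\medskip
The point of this note is that both outside results, and the distinction between dimensions, can be dropped. The degeneration which produces $\beta$ also finishes the proof: applied to one explicit commutator, it leads from $(x_1+x_2^m,x_2,\ldots,x_n)$ to $(x_1+x_2^{2m-1},x_2,\ldots,x_n)$. The rest is the multinomial formula.

\medskip
The ingredients have antecedents. Lemma~\ref{lem:limit} is Edo's degeneration (see Theorem~2.1 in~\cite{E}), which we prove in full by his method. Lemma~\ref{lem:span} is a form of the classical fact that powers of affine functions span the polynomials, an idea also used for Derksen's theorem. The passage from degree $m$ to degree $2m-1$ is known in the plane from work on polydegrees (see~\cite{E2,LPS}); for $m=2$ it comes from the Nagata automorphism (see Example~1 in~\cite{LPS}). Closest to Lemma~\ref{lem:up} is the method of Arzhantsev, Kuyumzhiyan and Zaidenberg (see Section~4 in~\cite{AKZ}). They conjugate one root subgroup by another and degenerate the result, using Newton polytopes of locally nilpotent derivations and a version of the Baker--Campbell--Hausdorff formula. Here this step is one binomial expansion followed by Lemma~\ref{lem:limit}. The proof below invokes none of the cited results.

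\section{Limits in a closed subgroup}

The characteristic is arbitrary in this section. From now on, ${\cal H}$ is a closed subgroup of ${\cal G}$ containing ${\cal A}$. Write $\y=(x_2,\ldots,x_n)$, and set
$$e(p)=(x_1+p(\y),\y)\quad\mbox{for }p\in\K[\y],\qquad
V=\{p\in\K[\y]\,;\ e(p)\in{\cal H}\}.$$
We call $\phi=(f_1,\ldots,f_n)$ \textit{tangent to the identity} if every monomial of every $f_i-x_i$ has degree at least $2$. The \textit{lowest form} of a nonzero polynomial is its nonzero homogeneous component of least degree.

\begin{lemma}\label{lem:limit}
Let $\phi=(f_1,\ldots,f_n)\in{\cal H}$ be tangent to the identity, with $f_1\ne x_1$. Then $f_1(0,\y)$ is nonzero, and its lowest form $h$ has degree $w\ge2$ and belongs to $V$.
\end{lemma}

\begin{proof}
As the image of $x_1$ under a ring automorphism, $f_1$ is irreducible. If it were divisible by $x_1$, it would be a scalar multiple of $x_1$, and tangency would force $f_1=x_1$. So $f_1(0,\y)\ne0$, and tangency gives $w\ge2$.

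Give $x_1$ weight $w$ and the other variables weight $1$. A monomial of degree at least $2$ has weight $>1$, and has weight $>w$ if it involves $x_1$. Hence
$$f_1=x_1+h+(\mbox{terms of weight}>w),$$
$$f_i=x_i+(\mbox{terms of weight}>1)\qquad(i\ge2).$$
For $t\in\K^*$, let $\alpha_t=(t^wx_1,t\y)\in{\cal A}$. By these formulas, the coefficients of $\alpha_t^{-1}\phi\,\alpha_t\in{\cal H}$ are polynomials in $t$, and setting $t=0$ gives the automorphism $e(h)$. The family has bounded degree, and a polynomial equation in its coefficients which holds for all $t\in\K^*$ also holds for $t=0$. Since ${\cal H}$ is closed, $e(h)\in{\cal H}$.
\end{proof}

\noindent\textbf{Remark:} The conjugates $\alpha_t^{-1}\phi\,\alpha_t$ lie in $\langle{\cal A},\phi\rangle$ and have the same degree as $\phi$, so the argument also gives the degree bound of Theorem~2.1 in~\cite{E}.

\section{Characteristic zero}

Now let ${\rm char}(\K)=0$. The first lemma below fills $V$ up to a given degree, and the second raises the degree.

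\begin{lemma}\label{lem:span}
If $V$ contains a nonzero homogeneous polynomial $h$ of degree $m$, then it contains every polynomial of $\K[\y]$ of degree at most $m$.
\end{lemma}

\begin{proof}
We have $e(p)e(q)=e(p+q)$. If $c\in\K^*$ and $\gamma$ is an invertible affine map of $\K^{n-1}$, then $\alpha=(c^{-1}x_1,\gamma(\y))\in{\cal A}$ satisfies $\alpha^{-1}e(p)\alpha=e(c\,p\circ\gamma)$. Thus $V$ is a vector space and contains $h\circ\gamma$.

Let $\lambda:\K[\y]\to\K$ be any linear map vanishing on $V$. The scalar $\lambda(h\circ\gamma)$ is a polynomial in the coefficients of the affine map $\gamma$. It vanishes for invertible $\gamma$, hence for all $\gamma$. Choose $v\in\K^{n-1}$ with $h(v)\ne0$ and take $\gamma(\y)=(c_1+c_2x_2+\cdots+c_nx_n)\,v$. Dividing by $h(v)$, we get
$$\lambda\big((c_1+c_2x_2+\cdots+c_nx_n)^m\big)=0\qquad\mbox{for all }c_1,\ldots,c_n\in\K.$$
For $k_1+\cdots+k_n=m$, the coefficient of $c_1^{k_1}\cdots c_n^{k_n}$ on the left is a positive integer times $\lambda(x_2^{k_2}\cdots x_n^{k_n})$. So each monomial of degree at most $m$ is killed by every such $\lambda$, and therefore lies in $V$.
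\end{proof}

\begin{lemma}\label{lem:up}
If $m\ge2$ and $x_2^m\in V$, then $-m\,x_2^{2m-1}\in V$.
\end{lemma}

\begin{proof}
The group ${\cal H}$ contains $\sigma=e(x_2^m)$ and the linear map $\tau=(x_1,x_1+x_2,x_3,\ldots,x_n)$. With $u=x_1+x_2+x_2^m$, their commutator is
$$\tau^{-1}\sigma^{-1}\tau\sigma=(x_1+x_2^m-u^m,\ x_2+u^m,\ x_3,\ldots,x_n).$$
It is tangent to the identity. At $x_1=0$ its first component becomes $x_2^m-(x_2+x_2^m)^m$, whose lowest form is $-m\,x_2^{2m-1}$. Apply Lemma~\ref{lem:limit}.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main}} ($n\ge2$, ${\rm char}(\K)=0$)\textbf{.}
{\it Every closed subgroup ${\cal H}$ of ${\cal G}$ with ${\cal A}\subsetneq{\cal H}$ contains ${\cal T}$.}

\medskip
\begin{proof}
Pick $\phi=(f_1,\ldots,f_n)\in{\cal H}\smallsetminus{\cal A}$. Its part of degree at most one is invertible, by the chain rule. After multiplying on the left by the inverse of that part, $\phi$ is tangent to the identity. After conjugating by a permutation of the variables, we also have $f_1\ne x_1$.

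By Lemmas~\ref{lem:limit} and~\ref{lem:span}, there is an $m\ge2$ such that $V$ contains all polynomials of degree at most $m$. By Lemmas~\ref{lem:up} and~\ref{lem:span}, this property passes from $m$ to $2m-1>m$. Hence $V=\K[\y]$.

Finally, a triangular map $(a_1x_1+p_1,\ldots,a_nx_n+p_n)$ equals $\delta\,\varepsilon_n\cdots\varepsilon_1$, where $\delta=(a_1x_1,\ldots,a_nx_n)\in{\cal A}$, and where $\varepsilon_i$ adds $p_i/a_i$ to $x_i$ and fixes the other variables. Each $\varepsilon_i$ is conjugate to some $e(p)$ by a permutation of the variables. Thus ${\cal B}\subset{\cal H}$, and so ${\cal T}\subset{\cal H}$.
\end{proof}

\noindent\textbf{Remark:} For $n=2$ one has ${\cal T}={\cal G}$ by Jung's theorem (see~\cite{J}), so Furter's density theorem becomes a consequence of the proof. Bodnarchuk's theorem concerns subgroups which need not be closed; it is avoided here, not reproved.

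\end{document}
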